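# Quasi-states on even-dimensional quadrics and rigid Lagrangians around Lagrangian spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliashberg and Polterovich found two symplectic quasi-states on the quadric surface that are supported on disjoint Lagrangians. We construct a continuum of such quasi-states on every quadric of even complex dimension. This follows from a theorem about an arbitrary even-dimensional Lagrangian sphere in a closed symplectic manifold: if the sphere has a Weinstein neighbourhood of radius $R$, then the Polterovich Lagrangians $S^1\times S^{n-1}$ of radius at most $R/2$ are non-displaceable. The constant $1/2$ is optimal, and the statement fails for odd-dimensional spheres. We deduce that the Hamiltonian group of every such manifold contains an infinite-dimensional bi-Lipschitz flat for Hofer's metric.

## 1. Introduction

Give $S^n$ the round metric whose great circles have length $1$, and put $D_R=\{|p|<R\}\subset T^*S^n$. For $r>0$, let $P_r$ be the set of covectors of length $r$ whose geodesic passes through the north pole. This is the Polterovich Lagrangian, diffeomorphic to $S^1\times S^{n-1}$. Let $P_0$ be the zero section. The sets $P_r$ are pairwise disjoint.

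Normalize the quadric $Q^n\subset\mathbb CP^{n+1}$ so that lines have area $1$. The complement of a standard hyperplane section is $D_1$, so $P_r\subset Q^n$ for $0\le r<1$.

A *symplectic quasi-state* is a monotone functional $\zeta$ on functions that satisfies $\zeta(1)=1$ and is linear on Poisson-commuting subspaces. For a quasi-state or partial quasi-state $\zeta$, a closed set $Y$ is *heavy* if $\zeta(H)\ge\min_YH$ for all $H$. It is *superheavy* if $\zeta(H)\le\max_YH$ for all $H$. Heavy sets are non-displaceable, and a superheavy set for a quasi-state has quasi-measure $1$ [EP].

### Previous results

* **The quadric surface.** Eliashberg and Polterovich [ElP] showed that the two spectral quasi-states of $Q^2=S^2\times S^2$ are supported on $P_0$ and $P_{1/2}$. Fukaya, Oh, Ohta and Ono [FOOO2, FOOO3] extended this to the whole family $P_r\subset Q^2$, $r\le 1/2$, by bulk deformation along the class of the sphere.
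* **Higher quadrics.** Kawamoto [K1] constructed two distinct quasimorphisms, and hence quasi-states, on every $Q^n$, with a superheavy sphere and a superheavy torus. To my knowledge, two is the best previous count for $n\ge3$. Oakley and Usher [OU] showed that the monotone member $P_{1-1/n}\subset Q^n$ is displaceable for $n\ge3$, although all $P_r$ are non-displaceable in $T^*S^n$ [AF, OU]. See [BP, LZ] for recent work on these and related Lagrangians.
* **General Lagrangian spheres.** Sun found families of non-displaceable Lagrangians near a Lagrangian sphere when $n=2$ [S1], and for $n\ge3$ when the ambient manifold is Calabi–Yau or negatively monotone [S2].
* **Other families of quasimorphisms.** Continua are known on the cubic surface, on certain other rational surfaces, and on certain toric manifolds and products [FOOO3, Bo, V, S1]. See also [K2].
* **Hofer flats.** Infinite-dimensional flats are known under a dynamical hypothesis [U] and for $S^2$ [PS]. Jo and Kang [JK] recently obtained them for a class of monotone manifolds that includes all quadrics, using hypersurfaces that are heavy over $\mathbb Z$.

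### New results

**Theorem 1.** *Let $n\ge2$ be even.*

1. *For every $r\in[0,1/2]$ there is a Hamiltonian-invariant symplectic quasi-state $\zeta_r$ on $Q^n$ for which $P_r$ is superheavy. These quasi-states are linearly independent.*
2. *The group $\mathrm{Ham}(Q^n)$ carries a continuum of linearly independent Hofer-Lipschitz homogeneous quasimorphisms.*
3. *The Lagrangian $P_r\subset Q^n$ is displaceable if and only if $r>1/2$.*

For the remaining theorems we fix the following data.

> $(X,\omega)$ is a closed connected symplectic manifold of dimension $2n$, with $n\ge2$ even. The disc bundle $D_R$ is symplectically embedded in $X$, with zero section $S$, and $\sigma=\mathrm{PD}[S]$. The class $\mathfrak b_0\in H^2(X;\mathbb C)$ satisfies $\mathfrak b_0|_S=0$; for example, $\mathfrak b_0=0$. We put $N=\dim H^{\mathrm{ev}}(X;\mathbb C)$.

By Weinstein's theorem, any even-dimensional Lagrangian sphere gives such data. Let $\Lambda$ be the universal Novikov field over $\mathbb C$, with $|T^E|=e^{-E}$. Let $\Lambda_0$ and $\Lambda_+$ be its closed and open unit discs.

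**Theorem 2.** *For every $0<r<R/2$ there are $s_r\in\Lambda_+$, a spin structure on $P_r$, and a weak bounding cochain $b$ for the bulk class $\mathfrak b_0+s_r\sigma$, such that*
$$HF(P_r,\mathfrak b_0+s_r\sigma,b;\Lambda)\cong H^*(P_r;\Lambda).$$
*Each such $P_r$ is heavy for a spectral partial quasi-state. Moreover, $P_r$ is non-displaceable for all $0<r\le R/2$.*

**Theorem 3.** *Suppose also that $X$ is monotone and that $QH_{\mathfrak b_0}(X)$ is semisimple, that is, a product of copies of $\Lambda$.*

1. *There are linearly independent Hamiltonian-invariant symplectic quasi-states $\zeta_r$, $0\le r\le R/2$, such that $P_r$ is $\zeta_r$-superheavy.*
2. *For $0<r<R/2$ they come from linearly independent homogeneous Calabi quasimorphisms on $\widetilde{\mathrm{Ham}}(X)$. A subspace of codimension at most $N$ in their span descends to $\mathrm{Ham}(X)$.*

*The hypotheses hold for even-dimensional quadrics. They also hold, for suitable $S$ and $\mathfrak b_0$, for the monotone blow-ups of $\mathbb CP^2$ at $k=2,\dots,8$ points.*

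**Theorem 4.** *For any $X$ as in Theorem 2, there are an open interval $I\subset(0,R/2)$ and a constant $C>0$ with the following property. For all $f\in C_c^\infty(I)$, the time-one map $\phi_f$ of $f(|p|)$ satisfies*
$$C^{-1}\|f\|_\infty\le\|\phi_f\|_{\mathrm{Hofer}}\le2\|f\|_\infty .$$
*Thus $f\mapsto\phi_f$ is a bi-Lipschitz group embedding of $C_c^\infty(I)$ in $\mathrm{Ham}(X)$.*

Theorem 1 is new for every even $n\ge4$, apart from the case $r=0$ and the displacement argument, which follows [OU]. Theorem 2 removes Sun's hypothesis on $c_1$ for even $n\ge4$ and gives the optimal range of radii. In dimension four, Theorems 2 and 3 overlap with [FOOO3, S1, V]. Theorem 4 requires no monotonicity, no rationality, and no condition on quantum cohomology.

Theorem 1(3) shows that $R/2$ cannot be increased. Theorem 2 fails for odd $n$: the Lagrangian sphere $\{(z,[\bar z])\}\subset\mathbb C^{k+1}\times\mathbb CP^k$ of [ALP] has a displaceable neighbourhood, and this persists when $\mathbb C^{k+1}$ is replaced by a large torus. We obtain nothing new for odd-dimensional quadrics.

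### Method

We show that, for $r<R/2$, the discs of least area on $P_r$ stay in the Weinstein neighbourhood, and we compute their contribution. We then solve the critical point equations with the bulk parameter as one of the unknowns. This requires no information about the remaining discs.

The idea of deforming by $\sigma$ comes from [FOOO2], and the local-to-global strategy appears for $n=2$ in [S1]. The description of discs as sections of a Lefschetz fibration follows [Se]; see also [AD].

## 2. The Floer theory we use

We use the following published results, which rest on the virtual techniques of Fukaya, Oh, Ohta and Ono. References to [FOOO3] follow the arXiv numbering. Our sign for Hamiltonians is that of [EP], which is opposite to that of [FOOO3].

**(F1) Deformed $A_\infty$ algebras** ([FOOO1, §3.8], [Fu], [FOOO3, Part 4]). Let $L\subset X$ be a closed oriented spin Lagrangian and $J$ a compatible almost complex structure. Represent $\mathfrak b_0$ and $\sigma$ by closed forms vanishing near $L$. The operations
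$$\mathfrak m_k(y_1,\dots,y_k)=\sum_{\beta,\,l}T^{\omega(\beta)}e^{\int_\beta\mathfrak b_0}\,\frac{s^l}{l!}\,\mathfrak q_{l,k,\beta}(\sigma,\dots,\sigma;y_1,\dots,y_k)$$
make the forms on $L$ a gapped, $\mathbb Z/2$-graded, curved $A_\infty$ algebra with strict unit $1$. Its area-zero part is the de Rham algebra.

For $\beta\neq0$, the operator $\mathfrak q_{l,k,\beta}$ is defined on the space of stable discs of class $\beta$ with $l$ interior and $k+1$ boundary marked points. Up to sign, it pulls back the inputs and pushes their product forward by $\mathrm{ev}_0$. Virtual perturbations are chosen inductively in the area. None is needed in area $\le E$ if all stable discs of area $\le E$ are regular and $\mathrm{ev}_0$ is a submersion on their moduli spaces.

**(F2) The canonical model** ([FOOO1, §5.4], [Fu]). This algebra is homotopy equivalent to a strictly unital one on the space $\mathcal H$ of harmonic forms. The new operations are sums over planar trees. Vertices carry the original operations other than $d$. Internal edges carry $G=\pm d^*\Delta^{-1}$, and the root carries the harmonic projection $\Pi$.

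For odd $b$, let $\mathfrak m_k^b$ be obtained by inserting $b$ in all possible ways. If $b$ has coefficients in $\Lambda_+$ and $\mathfrak m_0^b$ is a multiple of $1$, then $b$ is a *weak bounding cochain*. In that case $HF$ is the cohomology of $\mathfrak m_1^b$. Weak bounding cochains and $HF$ transfer between the two models.

**(F3) Spectral invariants** ([FOOO3, Parts 2–4, Theorems 1.1 and 1.6]). For $\mathfrak b=\mathfrak b_0+s\sigma$ with $s\in\Lambda_+$, and $0\ne y\in QH_{\mathfrak b}(X)$, there are spectral invariants $\rho(y,\tilde\phi)$ on $\widetilde{\mathrm{Ham}}(X)$. For a nonzero idempotent $e$, put
$$\mu_e(\tilde\phi)=\lim_{k\to\infty}\frac{\rho(e,\tilde\phi^k)}k,\qquad \zeta_e(H)=\mu_e(\tilde\phi_H)+\operatorname{mean}(H).$$
Then $\zeta_e$ is a partial symplectic quasi-state. The function $\mu_e$ is subadditive on commuting elements, and $\mu_e(\tilde\phi_K)\le\int_0^1\max K_t\,dt$ whenever $K$ has mean zero.

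For a Lagrangian $L$ with a weak bounding cochain, there is a unit-preserving linear map $i^*:QH_{\mathfrak b}(X)\to HF(L,\mathfrak b,b;\Lambda)$. If $i^*e\ne0$, then $L$ is $\zeta_e$-heavy.

If in addition $e$ is the unit of a field factor, then $\zeta_e$ is a symplectic quasi-state and $L$ is superheavy. In that case $\mu_e$ is, up to a normalizing constant, a Hofer-Lipschitz homogeneous Calabi quasimorphism.

**(F4) Seidel elements** ([FOOO3, Part 6]). There is a homomorphism $\mathcal S_{\mathfrak b}:\pi_1\mathrm{Ham}(X)\to QH^{\mathrm{ev}}_{\mathfrak b}(X)^\times$ such that
$$\rho(y,\gamma)=\log\|y*\mathcal S_{\mathfrak b}(\gamma)\|.$$
Here $\|\cdot\|$ is the largest absolute value of a coefficient in a basis of $H^*(X;\mathbb C)$.

The element $\mathcal S_{\mathfrak b}(\gamma)$ counts holomorphic sections of the fibration defined by $\gamma$, with bulk insertions. The areas of these sections are bounded below. Hence $\mathcal S_{\mathfrak b_0+s\sigma}(\gamma)$ is a power series in $s$ with bounded coefficients.

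## 3. Discs of area at most $r$ are local

Let $A=\{z=(z_0,z')\in\mathbb C\times\mathbb C^n: z\cdot z=1\}$, where the dot product is complex bilinear. Its real locus is $S^n$. Every other point can be written uniquely as
$$z=\cosh\tau\;q+i\sinh\tau\;v,$$
with $\tau>0$ and $q,v$ real orthonormal vectors. Note that $|z|^2=\cosh2\tau$.

With the convention $d^c\Psi=-d\Psi\circ i$, differentiating $|z|^2$ gives
$$\alpha:=\frac1{2\pi}d^c\tau=-\frac1{2\pi}\,v\cdot dq .$$
The Fubini–Study form of $Q^n\supset A$ is
$$\frac1{4\pi}dd^c\log(1+|z|^2)=d(\tanh\tau\;\alpha).$$
It follows that the $(1,1)$-form $d\alpha$ is positive on $\ker d\tau\cap\ker\alpha$. Its kernel contains $\partial_\tau$, so $d\alpha\ge0$. Thus $\tau$ is plurisubharmonic away from $S^n$.

Let $g:[0,\infty)\to\mathbb R$ be smooth with $g'>0$, and equal to a multiple of $\tanh$ near $0$. Then
$$\omega_g=d(g(\tau)\alpha)=g'\,d\tau\wedge\alpha+g\,d\alpha$$
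is a Kähler form on $A$. The map $z\mapsto\big(q,-g(\tau)\langle v,\cdot\rangle/2\pi\big)$ is a symplectomorphism from $(A,\omega_g)$ to $D_{\sup g}$, under which $|p|=g(\tau)$.

If $\sup g<R$, we use this map to regard $A$ as an open subset of $X$. If also $g(1)=r$, then $P_r$ becomes
$$L=\{(\cos(\theta+i),\ \sin(\theta+i)\,w):\theta\in\mathbb R/2\pi\mathbb Z,\ w\in S^{n-1}\}.$$

**Lemma 5.** *If $r<R/2$, one can choose such a $g$, a number $\tau_1>2$, and a compatible $J$ on $X$ with the following properties. The structure $J$ is standard on $\{\tau\le\tau_1\}$, and every stable $J$-holomorphic disc on $L$ of area at most $r$ lies in $\{\tau<\tau_1\}$.*

*Proof.* We use a Lelong–Jensen estimate. Choose $\varepsilon\in(0,1)$ such that
$$(R-r-2\varepsilon)\frac{1-\varepsilon}{1+\varepsilon}>r. \tag{1}$$
First fix $g$ on $[0,2]$, with $g(1)=r$ and $g(2)<r+\varepsilon$. Let $\chi(\tau)$ be a cutoff function equal to $0$ for $\tau\le4/3$ and to $1$ for $\tau\ge5/3$. For $y\in A$ with $\tau(y)>2$, put
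$$\Psi_y(z)=\chi(\tau(z))\log\frac{|z-y|}{|y|}.$$
This function is plurisubharmonic for $\tau>5/3$. It tends to $0$ in $C^2(\{\tau\le2\})$ as $y\to\infty$. So there is $\tau_1>2$ such that, whenever $\tau(y)=\tau_1$,
$$\frac1{2\pi}dd^c\Psi_y\ge-\frac\varepsilon r\,\omega_g\quad\text{on }\{\tau\le2\}. \tag{2}$$

On $\{\tau\ge\tau_1+1\}$, the difference $\Psi_y-\tau$ is bounded uniformly in these $y$. Choose $C_0$ so that $(1+\varepsilon)\tau-C_0<\Psi_y-1$ near $\{\tau=\tau_1+1\}$. Then choose $\tau_2>\tau_1+1$ so that $(1+\varepsilon)\tau-C_0>\Psi_y+1$ for $\tau\ge\tau_2$. Both choices can be made independently of $y$.

On $\{\tau\ge\tau_1+1\}$, replace $\Psi_y$ by the regularized maximum of $\Psi_y$ and $(1+\varepsilon)\tau-C_0$. The new function is smooth away from $y$ and plurisubharmonic for $\tau>5/3$. It equals $(1+\varepsilon)\tau-C_0$ for $\tau\ge\tau_2$.

Now extend $g$ so that
$$g(\tau_2)<r+\varepsilon,\qquad g(\tau_2+1)>R-\varepsilon,\qquad \sup g<R.$$
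Let $J$ be any compatible structure on $X$ that is standard on $\{\tau\le\tau_2+2\}$.

Suppose that a stable disc $u$ of area at most $r$ leaves $\{\tau<\tau_1\}$. Its image is connected, so a nonconstant component passes through some $y$ with $\tau(y)=\tau_1$. Discard the constant components. For a regular value $\varrho\in(\tau_2,\tau_2+1)$ of $\tau\circ u$, let
$$\ell(\varrho)=\int_{u^{-1}\{\tau=\varrho\}}u^*\alpha,$$
where the level set is oriented as the boundary of the sublevel set.

Apply Stokes' theorem to $u^*d^c\Psi_y$ on $u^{-1}\{\tau\le\varrho\}\setminus u^{-1}(y)$. The boundary on $L$ contributes nothing, because $\Psi_y$ vanishes near $L$. Each puncture contributes its multiplicity, which is a positive integer. By (2),
$$(1+\varepsilon)\ell(\varrho)\ge1+\frac1{2\pi}\int u^*dd^c\Psi_y\ge1-\varepsilon.$$
Since $d\alpha\ge0$, the coarea formula gives
$$\operatorname{area}(u)\ge\int_{\tau_2}^{\tau_2+1}g'(\varrho)\ell(\varrho)\,d\varrho\ge(R-r-2\varepsilon)\frac{1-\varepsilon}{1+\varepsilon}.$$
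By (1) this exceeds $r$, a contradiction. ∎

Fix this $g$ and $J$. Represent $\sigma$ by a Thom form supported in $\{\tau<1/2\}$. Since $\mathfrak b_0$ is exact on $D_R$, we may represent it by a form vanishing on $A$.

## 4. The discs of area $r$

The function $z_0$ maps $L$ onto an ellipse with foci $\pm1$. On $L$ we have $\alpha=-d\theta/2\pi$, and $\cos(\theta+i)$ runs clockwise. So a disc in $(A,L)$ has area $r$ times the winding number of $z_0$ along its boundary. There are no nonconstant holomorphic spheres in $A$.

By Lemma 5, a nonconstant stable disc of area at most $r$ therefore has area exactly $r$ and a single nonconstant component. The function $z_0$ maps that component biholomorphically onto the filled ellipse. Conversely, all such discs in $A$ lie in $\{\tau\le1\}$ by the maximum principle, so they are $J$-holomorphic in $X$.

By Gromov compactness, there is $\delta\in(0,r]$ such that every other nonconstant stable disc has area at least $r+\delta$.

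Let $\varphi$ be the Riemann map from the closed unit disc $\mathbb D$ to the filled ellipse, with $\varphi(0)=0$ and $\varphi'(0)>0$. It is odd and commutes with conjugation. Define $\kappa\in(0,1)$ by $\varphi(\kappa)=1$. We identify the space of unparametrized discs of area $r$ with
$$M=\{u:(\mathbb D,\partial\mathbb D)\to(A,L)\text{ holomorphic}: z_0\circ u=\varphi\}.$$

**Lemma 6.** *The space $M$ is identified with the set of triples $(B_0,B_1,B_2)\in(\mathbb R^n)^3$ satisfying*
$$B_i\cdot B_j=0\ \ (i\ne j),\qquad|B_0|^2+|B_1|^2=(1-\kappa^2)^2,\qquad|B_0|^2+|B_2|^2=(1+\kappa^2)^2. \tag{3}$$
*All these discs are regular, and $\mathrm{ev}:M\times\partial\mathbb D\to L$ is a submersion.*

*Proof.* Write
$$1-\varphi(\xi)^2=(\xi^2-\kappa^2)(1-\kappa^2\xi^2)\,h(\xi)^2,$$
with $h$ holomorphic and nowhere zero on $\mathbb D$. The function $h$ is even. It is purely imaginary on the real axis, since $h^2$ is real there and $h(0)^2=-\kappa^{-2}$.

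On $\partial\mathbb D$ we have $(\xi^2-\kappa^2)(1-\kappa^2\xi^2)=\xi^2|\xi^2-\kappa^2|^2$. Hence $u=(\varphi,hf)$ belongs to $M$ exactly when $f:\mathbb D\to\mathbb C^n$ is holomorphic and
$$f(\xi)/\xi\in|\xi^2-\kappa^2|\,S^{n-1}\quad\text{for }|\xi|=1.$$
By Schwarz reflection, $f/\xi$ is real on the circle exactly when
$$f(\xi)=B_0\,\xi+B_1\frac{\xi^2+1}2+B_2\frac{\xi^2-1}{2i},\qquad B_j\in\mathbb R^n. \tag{4}$$
For $\xi=e^{i\vartheta}$, the remaining condition is
$$|B_0+B_1\cos\vartheta+B_2\sin\vartheta|^2=(1-\kappa^2)^2\cos^2\vartheta+(1+\kappa^2)^2\sin^2\vartheta.$$
This is equivalent to (3). With the appropriate sign of $h$, the $S^{n-1}$-coordinate of the boundary of $u$ is
$$w(\vartheta)=\frac{B_0+B_1\cos\vartheta+B_2\sin\vartheta}{|e^{2i\vartheta}-\kappa^2|}. \tag{5}$$

The five equations (3) have independent differentials. Indeed, a linear relation between the differentials gives
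$$\begin{aligned}\lambda_1B_1+\lambda_2B_2+(\lambda_4+\lambda_5)B_0&=0,\\ \lambda_1B_0+\lambda_3B_2+\lambda_4B_1&=0,\\ \lambda_2B_0+\lambda_3B_1+\lambda_5B_2&=0.\end{aligned}$$
We have $|B_2|^2=|B_1|^2+4\kappa^2>0$, so pairing with $B_2$ gives $\lambda_2=\lambda_3=\lambda_5=0$. Since $B_0$ and $B_1$ are orthogonal and not both zero, $\lambda_1=\lambda_4=0$ as well.

Let $\mathcal V=\ker dz_0\subset u^*TA$, with its real boundary condition. The zeros of $f\cdot f$ are simple, so $f$ never vanishes. Dot product with $f$ therefore gives an exact sequence of bundle pairs
$$0\to\mathcal V\to(\mathbb C^n,\xi\mathbb R^n)\to(\mathbb C,\xi^2\mathbb R)\to0.$$
The middle term has $H^1=0$. The induced map $\mathbb R^{3n}\to\mathbb R^5$ on $H^0$ is, in a suitable basis, the linearization of (3), so it is onto. Hence $H^1(\mathcal V)=0$.

The quotient $u^*TA/\mathcal V$ is a line bundle pair of Maslov index $2$, so it also has $H^1=0$. Thus $u$ is regular.

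Finally, $\mathrm{ev}$ is $O(n)$-equivariant and covers a diffeomorphism from $\partial\mathbb D$ to the ellipse. So it is a submersion. ∎

Attaching constant components preserves regularity and the submersion property. By (F1), we use no perturbation in area at most $r$.

Let $a=-d\theta/2\pi$, and let $c$ be the invariant volume form of $S^{n-1}$ of total volume $1$. Both are forms of odd degree on $L$, because $n$ is even. Integration over the boundary and the interior of the discs gives closed $(n-2)$-forms on $M$:
$$\hat c=\int_{\partial\mathbb D}\mathrm{ev}^*c,\qquad\hat\sigma=\int_{\mathbb D}\mathrm{ev}^*\sigma.$$
The corresponding integral of $a$ equals $1$.

Put $b=xa+tc$. Integrating over $k$ ordered boundary points gives the factor $(x+t\hat c)^k/k!$. Integrating over $l$ interior points gives $\hat\sigma^l$. So the coefficient of $T^r$ in $\sum_k\mathfrak m_k(b,\dots,b)$ is
$$\pm\,\mathrm{ev}_*\exp(x+t\hat c+s\hat\sigma).$$
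Other sign conventions replace some of $x,t,s$ by their negatives, which affects nothing below. The degree-zero part of this form is the constant
$$W_1=\pm e^x\int_F\exp(t\hat c+s\hat\sigma), \tag{6}$$
where $F$ is a fibre of $\mathrm{ev}$.

**Lemma 7.** *For a suitable spin structure on $L$, there are signs $\epsilon_1,\epsilon_2$ such that*
$$W_1=e^x\big(\epsilon_1\psi(t)+\epsilon_2\psi(s)\big),\qquad \psi(t)=\begin{cases}t^2,&n\ge4,\\ 2\cosh t-2,&n=2.\end{cases}$$

*Proof.* Put $w_\pm=(B_0\pm B_1)/(1-\kappa^2)$ and $\nu=B_2/|B_2|$. By (3), this identifies $M$ with the set of triples of unit vectors $(\nu,w_+,w_-)$ satisfying $w_\pm\perp\nu$.

By (5), $w(0)=w_+$. We may therefore take $F$ to be the subset where $w_+$ has a fixed value. It is an $S^{n-2}$-bundle over the sphere $\{\nu\perp w_+\}\cong S^{n-2}$. It has two disjoint sections,
$$Z_1=\{w_-=-w_+\}=\{B_0=0\},\qquad Z_2=\{w_-=w_+\}=\{B_1=0\}.$$
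Each has normal bundle $TS^{n-2}$ in $F$.

*Boundary loops.* On $Z_2$, the loops (5) miss $-w_+$. On $Z_1$, they are reparametrizations of the great circles $\cos\vartheta\,w_++\sin\vartheta\,\nu$.

*Intersections with $S$.* If $u(\xi)$ is real, then $\xi\in[-\kappa,\kappa]$. Since $h(\xi)$ is imaginary there, (4) gives
$$B_0\xi+B_1(\xi^2+1)/2=0.$$
By (3), this forces $B_1=0$ and $\xi=0$. So the discs of $F$ that meet $S$ are those of $Z_2$, and they meet it only at $u(0)=(0,\pm\nu)$.

At such a point, $u'(0)=(\varphi'(0),h(0)B_0)$. The imaginary parts of $u'(0)$ and $iu'(0)$ span the plane generated by $(1,0)$ and $(0,w_+)$. Hence the map $Z_2\times\mathbb D\to A$ meets $S$ cleanly along $Z_2\times\{0\}$. Its excess bundle has fibre $\{w_+,\nu\}^\perp\subset\mathbb R^n$, so it is $TS^{n-2}$.

*The case $n\ge4$.* The Euler number of $TS^{n-2}$ is $2$. Therefore
$$Z_1\cdot Z_2=0,\qquad Z_j\cdot Z_j=\pm2,\qquad\int_{Z_1}\hat\sigma=0,\qquad\int_{Z_2}\hat\sigma=\pm2.$$

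Consider the map $(\nu,\vartheta)\mapsto\cos\vartheta\,w_++\sin\vartheta\,\nu$. Each of the halves $0\le\vartheta\le\pi$ and $-\pi\le\vartheta\le0$ covers $S^{n-1}$ once. The map is invariant under $(\nu,\vartheta)\mapsto(-\nu,-\vartheta)$, which exchanges the halves and preserves orientation because $n$ is even. Hence
$$\int_{Z_1}\hat c=\pm2,\qquad\int_{Z_2}\hat c=0.$$

The space $H_{n-2}(F;\mathbb R)$ has dimension two, so $Z_1,Z_2$ form a basis. It follows that $[\hat c]=\pm\mathrm{PD}[Z_1]$ and $[\hat\sigma]=\pm\mathrm{PD}[Z_2]$. Only the quadratic term of the exponential contributes to (6), and its integral is $\pm t^2\pm s^2$.

*The case $n=2$.* Now $F=Z_1\sqcup Z_2$ consists of four discs. Consider the reflection of $\mathbb R^2$ that fixes $w_+$. It acts holomorphically on $(A,L)$ and exchanges the two discs in each $Z_j$. It reverses the orientation of $S$. So the values of $(\hat c,\hat\sigma)$ are $(1,0),(-1,0)$ on $Z_1$, and $(0,1),(0,-1)$ on $Z_2$.

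The sign of a disc is the local degree of $\mathrm{ev}$. It depends on the spin structure but not on the orientation of $L$. The reflection acts trivially on $H_1(L;\mathbb Z/2)$, so it preserves every spin structure of the torus $L$. The two discs in $Z_j$ therefore contribute with the same sign $\epsilon_j$, and
$$W_1=2e^x(\epsilon_1\cosh t+\epsilon_2\cosh s).$$
Changing the spin structure by $[c]\bmod2$ reverses $\epsilon_1$ and preserves $\epsilon_2$. We choose it so that $\epsilon_1+\epsilon_2=0$. ∎

## 5. Proof of Theorem 2

For the product metric on $L$, the harmonic forms are
$$\mathcal H=\langle1,\ a,\ c,\ a\wedge c\rangle.$$
We pass to the canonical model (F2), whose structure constants lie in $\Lambda_0[[s]]$.

The space $\mathcal H$ is closed under $\wedge$ and under the Hodge star. The operator $G$ kills $\mathcal H$, and its image is orthogonal to $\mathcal H$. Consequently
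$$G(\mathcal H\wedge\mathcal H)=0,\qquad\Pi(\mathcal H\wedge\operatorname{im}G)=0.$$
So a tree with an internal edge and at most one vertex of positive area contributes zero. Modulo $T^{r+\delta}$, the canonical operations are thus the original ones followed by $\Pi$.

Treat $x,t$ as formal variables and put $b=xa+tc$. The element $\mathfrak m_0^b$ is even, so
$$\mathfrak m_0^b=W\cdot1+U\cdot a\wedge c,\qquad W,U\in T^r\Lambda_0[[s,x,t]].$$
By Lemma 7,
$$T^{-r}W\equiv e^x\big(\epsilon_1\psi(t)+\epsilon_2\psi(s)\big)\pmod{T^\delta}. \tag{7}$$
Differentiating $\mathfrak m_0^b=\sum_k\mathfrak m_k(b,\dots,b)$ gives
$$\mathfrak m_1^b(a)=\partial_x\mathfrak m_0^b,\qquad\mathfrak m_1^b(c)=\partial_t\mathfrak m_0^b. \tag{8}$$

**Step 1: $U=0$.** The $A_\infty$ relations give $\mathfrak m_1^b(\mathfrak m_0^b)=0$, and unitality gives $\mathfrak m_1^b(1)=0$. Hence
$$U\cdot\mathfrak m_1^b(a\wedge c)=0.$$
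Modulo $T^r$, the operations $\mathfrak m_0^b,\mathfrak m_1^b,\mathfrak m_3^b$ vanish and $\mathfrak m_2^b$ is the signed wedge product. The $A_\infty$ relation with inputs $(a,c)$, together with (8), therefore gives
$$\mathfrak m_1^b(a\wedge c)\equiv\pm(\partial_xW)\,c\pm(\partial_tW)\,a\pmod{T^{2r}}.$$
By (7), this is nonzero. Since $\Lambda_0[[s,x,t]]$ is an integral domain, $U=0$.

Thus $b$ is a weak bounding cochain for all $s,x,t\in\Lambda_+$.

**Step 2: a critical point.** Set $x=0$. We solve $\partial_tW=\partial_xW=0$ for $(s,t)$. By (7),
$$T^{-r}\partial_tW(s,0,t)\equiv\epsilon_1\psi'(t)=2\epsilon_1t+O(t^3)\pmod{T^\delta}.$$
The map $t\mapsto t-\frac{\epsilon_1}2T^{-r}\partial_tW(s,0,t)$ is therefore a contraction of the $T$-adically complete space $T^\delta\Lambda_0[[s]]$. Its fixed point $t(s)$ solves $\partial_tW=0$.

The remaining equation is $E(s)=0$, where
$$E(s)=\sum_jE_js^j:=T^{-r}(\partial_xW)(s,0,t(s))\equiv\epsilon_2\psi(s)\pmod{T^\delta}.$$
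All $E_j$ lie in $\Lambda_0$. Moreover $|E_0|<1$, $|E_1|<1$ and $|E_2|=1$. By Weierstrass preparation, $E$ is a unit times a monic quadratic polynomial whose other coefficients lie in $\Lambda_+$. The field $\Lambda$ is algebraically closed, so $E$ has a root $s_r\in\Lambda_+$.

**Step 3: Floer cohomology.** Take $s=s_r$ and $b=t(s_r)c$. By (8), the elements $1,a,c$ are cocycles. The curvature is a multiple of the unit, so the Leibniz rule holds and $\mathfrak m_2^b(a,c)$ is a cocycle too. It equals $\pm a\wedge c$ modulo $T^r$. These four cocycles form a basis, so $\mathfrak m_1^b=0$. Hence $HF\cong H^*(L;\Lambda)$.

Write $1$ as a sum of primitive idempotents of $QH^{\mathrm{ev}}_{\mathfrak b_0+s_r\sigma}(X)$. Since $i^*1\ne0$, one of them, say $e_r$, satisfies $i^*e_r\ne0$. Put
$$\mu_r=\mu_{e_r},\qquad\zeta_r=\zeta_{e_r}.$$
By (F3), $P_r$ is $\zeta_r$-heavy, and therefore non-displaceable.

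Finally, a Hamiltonian diffeomorphism displacing $P_{R/2}$ would displace $P_r$ for all $r$ close to $R/2$. So $P_{R/2}$ is non-displaceable as well. ∎

## 6. Hamiltonian loops and the proof of Theorem 4

To pass from $\widetilde{\mathrm{Ham}}$ to $\mathrm{Ham}$, we must control the $\mu_r$ on loops; compare [Mc]. The next lemma does this even though we have no continuity of $s_r$ or $e_r$ in $r$.

**Lemma 8.** *There are a homomorphism $V:\pi_1\mathrm{Ham}(X)\to\mathbb R^N$ and linear functionals $\ell_r$ on $(\mathbb R^N,\|\cdot\|_\infty)$, of norm at most $1$, such that*
$$\mu_r(\gamma)=\ell_r(V(\gamma))\qquad\text{for all }\gamma\in\pi_1\mathrm{Ham}(X),\ 0<r<R/2.$$

*Proof.* Let $\mathcal R\subset\Lambda[[s]]$ be the ring of series with bounded coefficients. The norm $\|\sum f_js^j\|=\sup_j|f_j|$ is multiplicative, because it is the limit of the Gauss norms $\max_j|f_j|\varrho^j$ as $\varrho\uparrow1$. Extend it to an absolute value on an algebraic closure $\mathbb K$ of the fraction field of $\mathcal R$.

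The quantum product with bulk $\mathfrak b_0+s\sigma$ makes $\mathcal B=H^{\mathrm{ev}}(X;\mathbb C)\otimes\mathcal R$ a commutative algebra, free of rank $N$. By (F4), the Seidel elements define a homomorphism $\mathcal S:\pi_1\mathrm{Ham}(X)\to\mathcal B^\times$.

Triangularize the multiplication operators of $\mathcal B$ simultaneously over $\mathbb K$. Let $\chi_1,\dots,\chi_N:\mathcal B\to\mathbb K$ be the diagonal characters, and define
$$V(\gamma)=\big(\log|\chi_j(\mathcal S(\gamma))|\big)_{j=1}^N.$$

Let $\chi^{(r)}:\mathcal B\to\Lambda$ be specialization at $s=s_r$, followed by the residue character of the local factor with unit $e_r$. After specialization,
$$e_r*\mathcal S(\gamma)=\chi^{(r)}(\mathcal S(\gamma))\,(e_r+\eta)$$
with $\eta$ nilpotent in that factor. By the binomial formula, the powers $(e_r+\eta)^k$, $k\in\mathbb Z$, have bounded norm. Since $(e_r+\eta)^k*(e_r+\eta)^{-k}=e_r$, their norms are also bounded away from zero. So (F4) gives
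$$\mu_r(\gamma)=\log|\chi^{(r)}(\mathcal S(\gamma))|.$$
In particular, $\mu_r$ is a homomorphism on $\pi_1\mathrm{Ham}(X)$.

For $y\in\mathcal B$, put $m=\max_j|\chi_j(y)|$. Let $Y^N+c_1Y^{N-1}+\dots+c_N$ be the characteristic polynomial of multiplication by $y$. Its coefficients lie in $\mathcal R$ and satisfy
$$|c_j(s_r)|\le\|c_j\|\le m^j.$$
By the ultrametric inequality, every root of the specialized polynomial has absolute value at most $m$. In particular, $|\chi^{(r)}(y)|\le m$.

Applying this to $y=\mathcal S(\gamma)^{\pm1}$ gives
$$|\mu_r(\gamma)|\le\|V(\gamma)\|_\infty.$$
Thus $\mu_r$ factors through the image of $V$. It extends with the same bound to the rational span of that image, then by continuity to the real span, and then by Hahn–Banach to $\mathbb R^N$. ∎

**Proof of Theorem 4.** Let $f\in C_c^\infty((0,R/2))$. Let $m_f$ be the mean of $f(|p|)$ over $X$, and let $\tilde\phi_f$ be the class of its flow. Heaviness of $P_r$ gives
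$$\mu_r(\tilde\phi_f)\ge f(r)-m_f,\qquad\mu_r(\tilde\phi_f^{-1})\ge-f(r)+m_f.$$

Let $K$ be any mean-zero Hamiltonian with time-one map $\phi_f$. Then $\tilde\phi_K=\gamma\tilde\phi_f$ for a loop $\gamma$, which is central in $\widetilde{\mathrm{Ham}}(X)$. Put $h(r)=\ell_r(V(\gamma))$. By Lemma 8 and subadditivity,
$$\mu_r(\tilde\phi_f)\le\mu_r(\tilde\phi_K)-h(r),\qquad \mu_r(\tilde\phi_f^{-1})\le\mu_r(\tilde\phi_K^{-1})+h(r).$$
Hence, for all $r,r'\in(0,R/2)$,
$$\int_0^1\max K_t\,dt\ge f(r)-m_f+h(r),\qquad-\int_0^1\min K_t\,dt\ge-f(r')+m_f-h(r').$$
Adding these shows that the Hofer length of $K$ is at least $\sup(f+h)-\inf(f+h)$.

Let $\mathcal E$ be the space spanned by the constants and the functions $r\mapsto\ell_r(\xi)$, $\xi\in\mathbb R^N$. It consists of bounded functions and has dimension at most $N+1$. We have shown that
$$\|\phi_f\|_{\mathrm{Hofer}}\ge2\operatorname{dist}_\infty(f,\mathcal E).$$

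Choose finitely many points $r_j$ such that evaluation at them is injective on $\mathcal E$. There is then a constant $C_1$ with $\|h\|_\infty\le C_1\max_j|h(r_j)|$ for all $h\in\mathcal E$.

Let $I\subset(0,R/2)$ be an open interval containing none of the $r_j$. Every $f\in C_c^\infty(I)$ vanishes at these points, so for $h\in\mathcal E$,
$$\|f\|_\infty\le\|f-h\|_\infty+\|h\|_\infty\le(1+C_1)\|f-h\|_\infty.$$
This proves the lower bound. The upper bound holds because $\max f-\min f\le2\|f\|_\infty$. The map $f\mapsto\phi_f$ is a homomorphism because the functions $f(|p|)$ Poisson-commute. ∎

## 7. Proof of Theorem 3

**Semisimplicity persists.** Let $\omega=\lambda c_1$ on spherical classes, with $\lambda>0$. Choose a homogeneous basis $y_i$ of $H^*(X;\mathbb C)$, and put
$$\Delta(s)=\det\big(\operatorname{Tr}(y_i*y_j*\,\cdot\,)\big),$$
using the product with bulk $\mathfrak b_0+s\sigma$. This algebra is semisimple exactly when $\Delta(s)\ne0$.

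By the dimension axiom, the product is homogeneous for the grading $\deg T^E=2E/\lambda$, $\deg s=2-n$. So $\Delta$ is homogeneous, and
$$\Delta(s)=T^{E_0}\sum_{l\ge0}\Delta_l\,\big(T^{\lambda(n-2)/2}s\big)^l,\qquad\Delta_l\in\mathbb C.$$
By hypothesis $\Delta_0\ne0$. Hence $\Delta(s)\ne0$ for every $s\in\Lambda_+$.

**Quasi-states and quasimorphisms.** It follows that each $e_r$ is the unit of a field factor. By (F3), for $0<r<R/2$ the function $\mu_r$ is a homogeneous quasimorphism and $\zeta_r$ is a symplectic quasi-state. They satisfy
$$\min_{P_r}H\le\zeta_r(H)\le\max_{P_r}H. \tag{9}$$

Define $\zeta_0$ and $\zeta_{R/2}$ as pointwise limits of $\zeta_r$ along ultrafilters converging to $0$ and to $R/2$. The quasi-state axioms and Hamiltonian invariance pass to pointwise limits. So does (9), because $P_r$ depends continuously on $r$ in the Hausdorff metric.

By (9), $\zeta_r(f(|p|))=f(r)$. We can choose a smooth function $f(|p|)$, supported in $D_R$ and of mean zero, with prescribed values at finitely many radii. This proves that the $\zeta_r$ are linearly independent, and likewise the $\mu_r$.

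By Lemma 8, the restrictions of the $\mu_r$ to $\pi_1\mathrm{Ham}(X)$ span a space of dimension at most $N$. A homogeneous quasimorphism that vanishes on this central subgroup descends to $\mathrm{Ham}(X)$. This proves (1) and (2).

**Quadrics.** The quadric is monotone, and its small quantum cohomology is semisimple [Be, Ab]. Take $\mathfrak b_0=0$. The choice $g=\tanh$ in Section 3 gives $R=1$.

**Blow-ups of the plane.** For $2\le k\le8$, the monotone blow-up contains a Lagrangian sphere in the class $E_1-E_2$ [LW]. Let $H$ be the class of a line. For $Z\in\mathbb C^*$, choose $\mathfrak b_0$ with $\mathfrak b_0(H)=0$ and $\mathfrak b_0(E_i)=-\log Z$ for all $i$. It vanishes on the sphere. We check semisimplicity for small $Z$ by Bayer's degeneration argument [Ba]. By the grading, we may set $T=1$.

A nonzero class with a nonzero genus-zero invariant is either some $E_i$, or $dH-\sum a_iE_i$ with $d\ge1$ and all $a_i\ge0$ [GP]. The class $E_i$ contributes only the term $Z^{-1}E_i$ to $E_i*E_i$. The other classes have weight $Z^{\sum a_i}$. By the divisor axiom, they produce an $E_j$-component only if $a_j\ge1$.

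Put $Y_i=ZE_i$. It follows that the $\mathbb C[Z]$-span of $1,H,\mathrm{pt},Y_1,\dots,Y_k$ is closed under the quantum product. At $Z=0$ we have
$$Y_i*Y_j=\delta_{ij}Y_i,\qquad Y_i*H=Y_i*\mathrm{pt}=0.$$
So the $Y_i$ span a direct factor $\mathbb C^k$. The quotient by this factor is the quantum cohomology $\mathbb C[H]/(H^3-1)$ of the plane. The algebra is therefore semisimple at $Z=0$, and hence for all small $Z$. ∎

## 8. Proof of Theorem 1

Parts (1) and (2), and non-displaceability for $r\le1/2$, follow from Theorem 3 with $R=1$. It remains to displace $P_r$ for $1/2<r<1$. We use symplectic reduction, as in [OU].

Write $Q^n=\{[z_{-1}:z_0:z']:z_0^2+z'\cdot z'=z_{-1}^2\}$. The conic
$$\Gamma=\{[z_{-1}:z_0:\eta]:z_0^2+\eta^2=z_{-1}^2\}$$
has area $2$. Let $\Gamma^\circ=\Gamma\setminus\{\eta=0\}$. Its quotient $\Sigma$ by $\eta\mapsto-\eta$ is an open annulus of area $1$.

The map
$$\Gamma^\circ\times S^{n-1}\to Q^n,\qquad([z_{-1}:z_0:\eta],w)\mapsto[z_{-1}:z_0:\eta w],$$
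is a double cover of an $(n+1)$-dimensional submanifold $Y$. It pulls the Fubini–Study form back to the area form of $\Gamma^\circ$. So $Y$ is coisotropic, and its reduction map $\pi:Y\to\Sigma$ has compact fibres $S^{n-1}$.

Let $\tanh\tau=r$. The disc
$$\{[1:\cos\xi:\sin\xi]:\operatorname{Im}\xi\ge\tau\}\cup\{[0:1:i]\}\subset\Gamma^\circ$$
has area $1-r$ and embeds in $\Sigma$. The Lagrangian $P_r$ is the preimage under $\pi$ of its boundary.

Since $1-r<1/2$, this disc is displaced by a compactly supported Hamiltonian $h_t$ on $\Sigma$. Extend $h_t\circ\pi$ to a smooth Hamiltonian on $Q^n$. Its flow preserves $Y$ and covers the flow of $h_t$. It therefore displaces $P_r$. ∎
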